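\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbf{T}}


\begin{document}

\title{\textbf{A short proof of the generalized Herman Protocol Conjecture}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
According to the Herman Protocol Conjecture, Herman's algorithm on a ring of
$N$ processes stabilizes in expected time $\E(\T)\le\frac{4}{27}N^2$.
Cs\'oka, M\'esz\'aros and Pongr\'acz proved this, together with biased,
Poisson and Brownian versions, by a computer-aided comparison of two
potentials. We give a short proof of their theorem, including the case of
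equality, that treats all versions at once. The comparison is done in a few
lines, by writing each potential as a sum of two weighted squares, and the rest
is an induction on the number of tokens. As a by-product, we obtain the sharp
bound on $\E(\alpha^{\T})$ in the discrete version for every $\alpha>1$ at
which these expectations are finite.
\end{abstract}

\section{Introduction}

In Herman's self-stabilizing algorithm \cite{H90}, $N$ processes form a ring
and an odd number of them hold a token. In each round, every token tosses a
fair coin to decide whether to stay or to advance to the next process. Two
tokens that arrive at the same process are both removed. Sooner or later a
single token is left, and the time $\T$ at which this happens is the runtime of
the algorithm.

McIver and Morgan \cite{MM05} showed that three tokens whose separations are
the fractions $a,b,c$ of the ring have expected runtime $4N^2abc$. This is at
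most $\frac4{27}N^2$, and they conjectured that the same bound holds for any
number of tokens. The estimates $0.167N^2$ of Feng and Zhang \cite{FZ15} and
$0.156N^2$ of Haslegrave \cite{Has14} came close.

We know of two proofs of the conjecture. Bruna, Grigore, Kiefer, Ouaknine and
Worrell \cite{BGKOW16} treat the fair discrete protocol. They bound $\E(\T)$ by
a quintic polynomial in the gaps between the tokens, and maximize it through a
combinatorial analysis of its local maxima. Cs\'oka, M\'esz\'aros and
Pongr\'acz \cite{CMP}, extending a manuscript of the first two of these
authors, also cover biased coins and two continuous-time variants. They
introduce a trigonometric potential $\Psi$ that grows quickly while at least
five tokens are present, and compare it with $\Phi=1-27abc$ on three-token
states. That comparison \cite[Lemma 2.11]{CMP} is the hard step of their proof.
It uses Lagrange multipliers, several rounds of differentiation, and roots
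located by computer.

Here we give a short proof of the full theorem of \cite{CMP}. The potential
$\Psi$, its law of evolution, and the plan of comparing it with $\Phi$ are all
due to that paper. What is new is the way the comparison is made. If the
shortest gap is singled out, then $\Phi$ and $\Psi$ both split into two
weighted squares, and these can be compared term by term
(Lemma~\ref{lem:compare}). No optimization is left to do. We also shorten the
probabilistic part by following the tokens only up to the first collision.
Until then they are independent, so two exact martingales serve all three
variants, and no infinitesimal estimates are needed.

The whole proof is in Section~\ref{sec:main}. It quotes no result on the
protocol, and its only probabilistic tools are the strong Markov property and
optional stopping at bounded times. Section~\ref{sec:general} is a supplement,
in which the same comparison yields a bound on $\E(\alpha^{\T})$ that was
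obtained in \cite{CMP} only conditionally and on a smaller range of $\alpha$.

\section{Main results}\label{sec:main}

\subsection{The setup and three tokens}

We use the variants of \cite{CMP}. The first of them, with $p=\frac12$, is
Herman's algorithm seen from a frame that turns by half a step in each round.

\begin{defn}
Let $0<p<1$. An odd number $K$ of tokens start at distinct points of a circle
of perimeter $2N$, move independently, and are removed in pairs when they meet.
\begin{itemize}
\item In the \emph{discrete variant} the tokens start at integer points of the
same parity. At each time $t=1,2,\dots$, every token steps by $+1$ with
probability $p$ and by $-1$ otherwise. We put $\mu=\frac1{p(1-p)}$.
\item In the \emph{Poisson variant} the tokens start at arbitrary integer
points, and each makes such steps at the times of its own Poisson process of
rate $1$. We put $\mu=4$.
\item In the \emph{Brownian variant} $N>0$ is real, and the tokens perform
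standard Brownian motions. We put $\mu=4$.
\end{itemize}
The first time at which one token is left, starting from the state $x$, is
denoted by $\T(x)$.
\end{defn}

From now on we divide all lengths by $2N$, so the circle is
$\mathbb R/\mathbb Z$. A state is written as $x=(x_1,\dots,x_K)$ with
$x_1<\dots<x_K<x_1+1$. Its \emph{gaps} are
$x_2-x_1,\dots,x_K-x_{K-1},x_1+1-x_K$, and their sum is $1$.

Let $X_t\in\mathbb R^K$, with $X_0=x$, list the positions of $K$ tokens that
move independently on the real line and are never removed. For $K\ge3$, let
$\sigma>0$ be the first time at which a gap of $X_t$ is zero. The gaps cannot
jump over zero. Indeed, in the Brownian variant they are continuous, and
otherwise they are multiples of $1/n$ that change by at most $1/n$ at a time,
where $n=N$ in the discrete variant and $n=2N$ in the Poisson variant. Thus all
gaps are nonnegative for $t\le\sigma$. The protocol follows $X_t$ until time
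$\sigma$, when it restarts from a state with fewer tokens. We assume $n\ge3$,
since otherwise $\T=0$.

If $\xi_t$ is the displacement of one token in time $t$, then in each variant
\[
\operatorname{Var}(\xi_t)=vt,\qquad\text{where } v=\frac1{\mu N^2}.
\]
The following formula is due to \cite{MM05} for the original protocol, and to
\cite{CMP} for the variants.

\begin{lem}\label{lem:three}
If $x$ has three tokens, with gaps $a,b,c$, then $v\,\E(\T(x))=abc$.
\end{lem}
\begin{proof}
Here $\T=\sigma$. Let $P_t$ be the product of the gaps of $X_t$. During a time
interval of length $h$ the gaps change by $\eta_2-\eta_1$, $\eta_3-\eta_2$ and
$\eta_1-\eta_3$, where the $\eta_j$ are independent copies of $\xi_h$. Each
change has mean $0$, and the product of any two has mean $-vh$. The product of
all three has mean $0$, because exchanging $\eta_1$ and $\eta_2$ reverses its
sign. As the gaps sum to $1$, it follows that $P_t+vt$ is a martingale. Hence
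\[
v\,\E(\sigma\wedge t)=abc-\E(P_{\sigma\wedge t}).
\]
Since $0\le P_{\sigma\wedge t}\le1$, this shows that $\E(\sigma)<\infty$. Now
let $t\to\infty$ and use $P_\sigma=0$.
\end{proof}

Our goal is the main theorem of \cite{CMP}.

\begin{thm}\label{thm:main}
In each of the three variants, every initial state $x$ satisfies
\[
\E(\T(x))\le\frac{\mu N^2}{27}.
\]
Equality holds if and only if $x$ consists of three equidistant tokens.
\end{thm}

\subsection{The potential for many tokens}

\begin{defn}[\cite{CMP}]
For $K$ odd and $x\in\mathbb R^K$, let
\[
S(x)=e^{i\pi x_1}-e^{i\pi x_2}+\dots+e^{i\pi x_K},\qquad \Psi(x)=|S(x)|^2 .
\]
\end{defn}

\begin{prop}\label{prop:psi}
Suppose that the gaps of $x$ are nonnegative. Then $\Psi(x)$ depends only on
the cyclic sequence of gaps, it does not change when two coinciding tokens are
removed, and $0\le\Psi(x)\le1$.
\end{prop}
\begin{proof}
A translation multiplies $S$ by a number of modulus $1$, and relabeling $x$ as
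$(x_2,\dots,x_K,x_1+1)$ turns $S$ into $-S$. This proves the first claim. For
the second, relabel so that the two tokens are $x_1=x_2$; their terms cancel.
For the third, translate so that $S$ is real, and then relabel so that all
$x_j$ lie in $[0,1]$. Now $S=\cos\pi x_1-\cos\pi x_2+\dots+\cos\pi x_K$ is an
alternating sum of an odd number of nonincreasing terms, so it lies between
$\cos\pi x_K$ and $\cos\pi x_1$.
\end{proof}

Both of the next two lemmas use the strict concavity of the sine, in the form
\begin{equation}\label{eq:chord}
3c\le 2\sin\frac{\pi c}{2}\qquad\text{for } 0\le c\le\tfrac13,
\quad\text{with equality only at the endpoints.}
\end{equation}

\begin{lem}\label{lem:growth}
If $K\ge5$, then $\E(\sigma)<\infty$ and
$\E(\Psi(X_\sigma))>\Psi(x)+36v\,\E(\sigma)$.
\end{lem}
\begin{proof}
We have $|\E(e^{i\pi\xi_t})|^2=e^{-\lambda t}$, where in the discrete, Poisson
and Brownian variants, respectively,
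\[
1-e^{-\lambda}=4p(1-p)\sin^2\frac{\pi}{2N},\qquad
\lambda=4\sin^2\frac{\pi}{4N},\qquad
\lambda=\frac{\pi^2}{4N^2}.
\]
In the first two cases $\lambda\ge(2n\sin\frac{\pi}{2n})^2v$ with
$n\ge K\ge5$, so \eqref{eq:chord} with $c=1/n$ gives $\lambda>9v$. In the third
case $\lambda=\pi^2v>9v$ as well.

The difference $\Psi(x)-K$ is the sum of the terms
$(-1)^{j+k}e^{i\pi(x_j-x_k)}$ with $j\ne k$. By independence, running the
tokens for time $h$ multiplies each such term by $e^{-\lambda h}$ on average.
Hence $e^{\lambda t}(K-\Psi(X_t))$ is a martingale. Stop it at
$\tau=\sigma\wedge t$. Since $e^{\lambda\tau}\ge1+\lambda\tau$ and
$K-\Psi(X_\tau)\ge4$, we get
\[
K-\Psi(x)=\E\big(e^{\lambda\tau}(K-\Psi(X_\tau))\big)
\ge K-\E(\Psi(X_\tau))+4\lambda\,\E(\tau).
\]
In particular $4\lambda\,\E(\tau)\le1$ for all $t$, so $\E(\sigma)<\infty$.
Letting $t\to\infty$ gives $\E(\Psi(X_\sigma))\ge\Psi(x)+4\lambda\,\E(\sigma)$.
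Finally, $4\lambda>36v$ and $\E(\sigma)>0$.
\end{proof}

It remains to compare $\Psi$ with the formula of Lemma~\ref{lem:three}.

\begin{lem}\label{lem:compare}
If $x$ has three tokens, with gaps $a,b,c$, then
$\Psi(x)\le\frac43(1-27abc)$.
\end{lem}
\begin{proof}
We may assume that $c\le\frac13$ and $x=(-a,0,b)$. Then
$S(x)=se^{i\varphi}-1$, where $s=2\sin\frac{\pi c}2$ and
$\varphi=\frac\pi2(b-a)$. We have $3c\le s\le1$ by \eqref{eq:chord}, and also
$s\le\pi c$ and $2(1-\cos\varphi)\le\varphi^2$. Therefore
\[
\Psi(x)=(1-s)^2+2s(1-\cos\varphi)\le(1-3c)^2+\frac{\pi^3}{4}\,c\,(a-b)^2 .
\]
On the other hand, substituting $4ab=(1-c)^2-(a-b)^2$ gives
\[
\frac43(1-27abc)=\Big(\frac43-c\Big)(1-3c)^2+9c\,(a-b)^2 .
\]
The lemma follows, because $1\le\frac43-c$ and $\pi^3<36$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show by induction on $K$ that
\begin{equation}\label{eq:induction}
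v\,\E(\T(x))\le\frac1{27}-\frac{\Psi(x)}{36},
\end{equation}
with strict inequality unless $K=3$. For $K=1$ this says that
$0<\frac1{27}-\frac1{36}$. For $K=3$ it is Lemma~\ref{lem:three} combined with
Lemma~\ref{lem:compare}. Let $K\ge5$. At time $\sigma$ the protocol restarts
from a state with fewer tokens, whose potential is $\Psi(X_\sigma)$ by
Proposition~\ref{prop:psi}. The strong Markov property, the induction
hypothesis and Lemma~\ref{lem:growth} give
\[
v\,\E(\T(x))\le v\,\E(\sigma)+\frac1{27}-\frac{\E(\Psi(X_\sigma))}{36}
<\frac1{27}-\frac{\Psi(x)}{36}.
\]
This proves \eqref{eq:induction}. As $\Psi\ge0$, we conclude that
$\E(\T(x))\le\frac1{27v}=\frac{\mu N^2}{27}$, and that equality requires $K=3$.
For $K=3$, equality means $abc=\frac1{27}$, that is, $a=b=c=\frac13$.
\end{proof}

\section{Further estimates}\label{sec:general}

Nothing in this section is needed for Theorem~\ref{thm:main}. Consider the
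discrete variant with $N\ge3$, and put
\[
\varepsilon=4p(1-p)\sin^2\frac{\pi}{2N},\qquad
\varrho=1-4p(1-p)\sin^2\frac{\pi}{N}.
\]
It is shown in \cite{CMP} that $\E(\alpha^{\T})$ is finite for all initial
states exactly when $\alpha<1/\varrho$, and that three equidistant tokens
maximize it for $\alpha=1/(1-\varepsilon)$. For $1<\alpha<1/(1-\varepsilon)$
the same conclusion is derived there from an inequality that was checked only
empirically, and the rest of the range is left open. With
Lemma~\ref{lem:compare}, the induction above covers the whole range.

\begin{thm}\label{thm:exp}
Let $1<\alpha<1/\varrho$, and define $u\in(0,\frac\pi3)$ by
$\alpha^{-1}=1-4p(1-p)\sin^2\frac{3u}{N}$. Then every initial state $x$
satisfies
\[
\E\big(\alpha^{\T(x)}\big)\le g,\qquad\text{where } g=\frac{3}{3-4\sin^2u}.
\]
Equality holds if and only if $x$ consists of three equidistant tokens.
\end{thm}
\begin{proof}
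First let $K=3$. We rederive the exact formula of \cite[Lemma 3.1]{CMP}. Put
\[
G=\frac{\sin(3u-6ua)+\sin(3u-6ub)+\sin(3u-6uc)}{\sin3u},\qquad
R_u=\frac{\sin(3ua)\sin(3ub)\sin(3uc)}{\sin^3u}.
\]
The sum-to-product formulas give $G=1+(g-1)R_u$. So $G\ge1$ up to time
$\sigma$, and $G=1$ at time $\sigma$. In one step a gap changes by $+1/N$ or
$-1/N$ with probability $p(1-p)$ each, and is otherwise unchanged. This
multiplies its term in $G$ by $\alpha^{-1}$ on average, so $\alpha^tG(X_t)$ is
a martingale. Stopping it at $\sigma\wedge t$ and using Fatou's lemma, we get
$\E(\alpha^\sigma)\le G(x)$. Dominated convergence then gives
$\E(\alpha^{\T(x)})=G(x)$.

The function $f(y)=y\cot y$ is concave on $(0,\pi)$, as
$f''(y)=2(f(y)-1)/\sin^2y<0$. Hence
\[
u\,\frac{\partial}{\partial u}\log R_u=f(3ua)+f(3ub)+f(3uc)-3f(u)\le0,
\]
and $R_u$ is nonincreasing in $u$. Its limit at $u=0$ is $27abc$, which settles
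the theorem for $K=3$. Moreover, $R_{\pi/6}=s(2\cos\varphi-s)=1-\Psi$ in the
notation of Lemma~\ref{lem:compare}. Together with that lemma, these facts give
$R_u\le1-k\Psi$, where $k=\frac34$ for $u\le\frac\pi6$ and $k=1$ for
$u>\frac\pi6$. With $\kappa=k(1-1/g)=\frac43k\sin^2u<1$, we obtain
\begin{equation}\label{eq:exp}
\E\big(\alpha^{\T(x)}\big)\le g\,(1-\kappa\Psi(x))
\end{equation}
for $K=3$. This also holds for $K=1$, since $g(1-\kappa)=g-k(g-1)\ge1$.

It remains to prove \eqref{eq:exp}, with strict inequality, for $K\ge5$. We
first note that
\[
\kappa(5-y)>4u^2(1-\kappa y)\qquad\text{for } 0\le y\le1 .
\]
By linearity it suffices to check the endpoints. For $y=0$, concavity of the
sine on $[0,\frac\pi6]$ or on $[0,\frac\pi3]$ gives
$\kappa\ge9u^2/\pi^2>\frac45u^2$. For $y=1$, we have
$\kappa/(1-\kappa)\ge\tan^2u>u^2$. Next, $1-\alpha^{-1}\le4u^2\varepsilon$,
because $\sin\frac{3u}N\le\frac{3u}N$ and $\sin\frac{\pi}{2N}\ge\frac3{2N}$. By
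the martingale in the proof of Lemma~\ref{lem:growth}, one step raises $\Psi$
by $\varepsilon(K-\Psi)$ on average. So, writing $y=\Psi(X_t)$, for $t<\sigma$
we have
\[
\E\big(1-\kappa\Psi(X_{t+1})\mid X_t\big)\le1-\kappa y-\varepsilon\kappa(5-y)
<(1-4u^2\varepsilon)(1-\kappa y)\le\alpha^{-1}(1-\kappa y).
\]
Thus $M_t=\alpha^t(1-\kappa\Psi(X_t))$, stopped at $\sigma$, is a positive
supermartingale with $\E(M_1)<M_0$. Induction on $K$ and Fatou's lemma give
$\E(\alpha^{\T(x)})\le g\,\E(M_\sigma)<gM_0$, as required.
\end{proof}

\section{Closing remarks}

The comparison in \cite{CMP} is $\Phi\ge0.87\,\Psi$, while
Lemma~\ref{lem:compare} gives $\Phi\ge\frac34\Psi$. The weaker constant loses
nothing in Theorem~\ref{thm:main}, because both potentials vanish at three
equidistant tokens. It only has to be matched by the growth rate of $\Psi$, and
$\frac34$ calls for $\lambda>9v$. For Brownian tokens this is just $\pi>3$.

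The papers \cite{KMOWW12,CMP} point to a stronger statement, namely that three
equidistant tokens maximize $\mathbb P(\T\ge t)$ for every $t$. Kiefer,
Murawski, Ouaknine, Wachter and Worrell \cite{KMOWW12} proved this among
three-token states. Theorems~\ref{thm:main} and~\ref{thm:exp} confirm it for
certain weighted sums of these probabilities, but our argument does not reach
the individual terms.

\end{document}
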